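\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newcommand{\HH}{\mathbf H}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\p}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Critical percolation in CLE carpets]{Critical percolation in CLE carpets\\ via Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

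\begin{abstract}
Take a conformal loop ensemble $\CLE_\kappa$ with $\kappa\in(8/3,4)$, keep its large loops, and perform critical Bernoulli percolation in which each of these loops counts as one site. We prove that the crossing probabilities converge as the cutoff is removed, when loops are measured by their area for an independent $\sqrt\kappa$-Liouville quantum gravity surface. The limit does not depend on the surface and is conformally invariant. It is the crossing probability of the conformal percolation interface of Miller, Sheffield and Werner, which is a variant of $\SLE_{16/\kappa}$. The crossing probabilities of CLE percolation, an object defined by axioms, are thus limits of those of ordinary percolation, for every $\kappa$ in this range. We also prove quenched Russo--Seymour--Welsh estimates, which hold for any way of measuring area.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
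\tableofcontents

\section{Introduction}

\subsection{Background}

\subsubsection{Percolation in CLE carpets}
For $\kappa\in(8/3,4)$, a $\CLE_\kappa$ is a conformally invariant family of disjoint simple loops, none of which surrounds another \cite{She09,SW}. The points that no loop surrounds form a random carpet of zero area. Throughout the paper,
\[ \gamma=\sqrt\kappa,\qquad \kappa'=16/\kappa\in(4,6),\qquad \alpha=4/\kappa\in(1,3/2). \]

Miller, Sheffield and Werner \cite{MSW17} asked what critical percolation in this carpet should be. Colour the loops blue or yellow with independent fair coins. An interface should leave the blue loops on its left and the yellow ones on its right, should ignore a loop until it hits it, and should be conformally invariant. They showed that such axioms determine a unique random curve, the \emph{conformal percolation interface} (CPI). After averaging over the loops, it is an $\SLE_{\kappa'}(\kappa'/2-3;\kappa'/2-3)$.

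The axioms do not say whether actual percolation behaves in this way. One can keep finitely many loops and put critical percolation in their complement, where Smirnov's theorem \cite{Smi} applies. The interface is then locally an $\SLE_6$. To reach the CPI as more loops are kept, the model has to change universality class. Moreover, any rule for deciding which loops to keep breaks conformal invariance, so the axioms are not available to identify a limit.

\subsubsection{CLE on quantum surfaces}
In \cite{MSW22}, the same authors drew the CPI on an independent $\gamma$-Liouville quantum gravity (LQG) half-plane. They proved that the unexplored region remains a quantum half-plane, and that its boundary length evolves as an $\alpha$-stable process. This is the continuum version of the peeling of random planar maps. As for maps, the next piece may be peeled at any boundary point chosen from what has been seen. We use this freedom to make short pieces of CPI follow the Bernoulli interface.

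\subsection{Results of the present paper}

\subsubsection{The model}
Let $\Gamma$ be a $\CLE_\kappa$ in a domain $D$, which will be the unit disc or the upper half-plane. Let $\mu$ be a locally finite measure that charges every open set. The \emph{area} of a loop is the $\mu$-mass of its interior. For $\eps>0$, a \emph{hole} is a loop of area at least $\eps$, together with its interior. Colour the holes, and the hexagons of a honeycomb lattice, blue or yellow with independent fair coins. Then give each hexagon that meets a hole the colour of that hole. We always let the mesh of the lattice tend to $0$ first, and we call the result \emph{$\eps$-percolation}.

\subsubsection{Convergence of crossing probabilities}
For $\xi\in(0,1)$, let $F(\xi)$ be the probability that an $\SLE_{\kappa'}(\kappa'/2-3;\kappa'/2-3)$ from $0$ to $\infty$ in $\HH$ hits $[1-\xi,\infty)$ before $(-\infty,-\xi]$. This is the crossing probability of the CPI. For $\kappa'=6$ it would be Cardy's formula.

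\begin{theorem}[Crossing probabilities in the CLE carpet]\label{thm:main}
Let $\kappa\in(8/3,4)$. Let $h$ be a free boundary Gaussian free field in the unit disc, with mean zero on the circle, let $\mu$ be its $\gamma$-LQG area measure, and let $\Gamma$ be an independent $\CLE_\kappa$. Let $x_1,x_2,x_3,x_4$ be boundary points that a conformal map onto $\HH$ sends to $-\xi,0,1-\xi,\infty$. Then, for $\eps$-percolation,
\[ \p\big[\text{a blue path joins the arcs }(x_1x_2)\text{ and }(x_3x_4)\,\big|\,h\big]\longrightarrow F(\xi) \]
in probability as $\eps\to0$.
\end{theorem}

The field $h$ only decides in which order the loops are switched on, and it disappears in the limit. In particular there are deterministic measures $\mu$ for which, along a sequence $\eps\to0$, the crossing probabilities converge to $F$ for all quadruples of boundary points.

\subsubsection{Crossing estimates}
The proof needs Russo--Seymour--Welsh (RSW) estimates. The general theory \cite{KST} requires both symmetry and positive association. Here we have the first only after averaging over $\Gamma$, and the second only after conditioning on $\Gamma$. The next result involves no LQG, and it covers the cutoff by Euclidean area.

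\begin{theorem}[Quenched RSW estimates]\label{thm:rsw}
Let $\kappa\in(8/3,4)$ and let $\mu$ be any measure as above.
\begin{enumerate}[(i)]
\item For every closed rectangle $Q\subset D$ and every $\theta>0$ there is $c>0$, not depending on $\mu$, such that for all small $\eps$,
\[ \p\big[\,\p[\text{a blue path crosses $Q$ lengthwise}\mid\Gamma]\ge c\,\big]\ge1-\theta. \]
\item There is $c_0=c_0(\kappa)>0$ with the following property. Let $K\subset D$ be compact and $R>0$. With probability tending to $1$ as $\eps\to0$ and then $r\to0$, \emph{every} $w\in K$ satisfies
\[ \p[\text{a blue circuit in }B(w,R)\text{ surrounds }B(w,r)\mid\Gamma]\ge c_0. \]
\end{enumerate}
\end{theorem}

\subsubsection{Outline of the proof}
Theorem~\ref{thm:rsw} is proved in Section~\ref{sec:rsw}. The interfaces that cross a rectangle are ordered, and this implies that the small loops of the Brownian loop-soup hit all of them. Colour symmetry turns this fact into a crossing.

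In Section~\ref{sec:peel} we explore the Bernoulli interface on a quantum half-plane, in steps of quantum size $\sigma$. About $\sigma^{-\alpha}$ steps are needed to decide the crossing event. The crossing probability $p$ given $h$ is almost a martingale along these steps, whereas $F$ evaluated at the current cross-ratio has a drift. To bound $\E[(p-F)^2]$, it is enough to show that at each step the correlation between $p-F$ and this drift is $o(\sigma^\alpha)$.

The main part of the drift is a function of the field near the tip which is odd under reflection. Its $L^2$ norm is about $\sigma^{\Delta/2}$, for a KPZ exponent $\Delta$. In Section~\ref{sec:inf} we show that the field near the tip changes $p$ by at most about $\sigma^{\alpha/2}$ in $L^2$. In Section~\ref{sec:drift} we deduce that the correlation is at most about $\sigma^{(\alpha+\Delta)/2}$. This is enough, because $\Delta>\alpha$ precisely when $\kappa>8/3$.

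\subsection{Remarks, related work, outlook}
\begin{enumerate}
\item The closest earlier results are those of \cite{MSW17,MSW22}, together with the study of percolation on maps with large faces in \cite{CR}, where the Markov property is exact. Recent preprints prove Cardy's formula for Voronoi percolation \cite{OA1}, where the environment leaves the universality class unchanged, and the convergence of random-cluster interfaces \cite{OA2}. We use neither of them.
\item Peeling along a percolation interface goes back to Angel \cite{Ang}. Explorations by successive pieces of CPI were used by Miller \cite{Mil} to study distances in the carpet. The continuity arguments of Section~\ref{sec:restart} are modelled on \cite{CN07,KS}, and the counting in Lemma~\ref{lem:sprinkle} is that of the $\eps$-net theorem \cite{HW}. Controlling a drift by testing it against functions of finite energy is a familiar idea in homogenization \cite{KV}.
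\item Theorem~\ref{thm:main} is about crossing probabilities averaged over $\Gamma$. We do not prove that the interface converges as a curve. We also expect Theorem~\ref{thm:main} to hold for the cutoff by Euclidean area, but our proof does not give this, since it uses that the cutoff can be read from the explored quantum surface.
\end{enumerate}

\section{Background}\label{sec:back}

Constants $c,C$ may change from line to line, and $\iota>0$ is an exponent that can be taken as small as we wish. We write $B_r=B(0,r)\cap\HH$.

\subsection{Percolation}
We use the scaling limit of critical percolation in the following form.

\begin{theo}[\cite{Smi,CN06,CN07}]\label{thm:A}
Consider a simply connected domain with continuous boundary, containing a locally finite family of disjoint closed Jordan discs with prescribed colours. As the mesh tends to $0$, crossing probabilities converge, and so does the interface between two boundary points. The limits are invariant under conformal maps of the domain that carry the discs along. The limiting interface has the domain Markov property. It is also local: until it leaves a simply connected subdomain, its law depends only on that subdomain and its discs, up to conformal equivalence.
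\end{theo}

The discs play no special role here. The interface is the usual one until it touches a disc, which then becomes part of the boundary.

\subsection{The symmetric CPI}
The loops of $\Gamma$ are the outer boundaries of the outermost clusters of a Brownian loop-soup \cite{SW}. They are disjoint, they avoid $\partial D$, and only finitely many of them meet a bounded set and exceed a given diameter. A \emph{bubble} is a coloured simple loop in $\HH\cup\{0\}$ through $0$.

\begin{theo}[\cite{She09,SW,WW,MSW17}]\label{thm:B}
The CPI from $0$ to $\infty$, together with the loops that it hits, generates the symmetric $\SLE_\kappa(\kappa-6)$ Loewner chain. This chain is obtained by composing the bubbles of a Poisson point process with intensity $dt\otimes\mathbf n$. At each bubble, the driving function $W$ moves to the right end of the image of the bubble if it is blue, and to the left end if it is yellow, and $W$ is the symmetric sum of these displacements. The measure $\mathbf n$ is invariant under reflection combined with the exchange of colours. It is scale covariant, with $\mathbf n(\diam>r)=c\,r^{1-2\alpha}$. At a stopping time, the undiscovered loops form independent coloured CLEs in the unexplored components.
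\end{theo}

We call the CPI curve itself the \emph{trunk}. It comes within distance $r$ of the point $1$ with probability $O(r^c)$ \cite{MW}, and it hits both half-axes at arbitrarily small scales. So $F$ is continuous and non-decreasing on $[0,1]$, with $F(0)=0$ and $F(1)=1$.

Given \emph{marks} $a<0<b$, let $a_t,b_t$ be their images under the Loewner map, and put $\xi_t=(W_t-a_t)/(b_t-a_t)$. We set $\xi_t=0$ after $a$ is swallowed, or $\xi_t=1$ after $b$ is swallowed, whichever happens first. Then $F(\xi_t)$ is a martingale. For the clock $d\Lambda_t=(b_t-a_t)^{1-2\alpha}dt$, stopped at absorption, $\xi$ is a Markov process with generator
\begin{equation}\label{eq:gen}
\CL f(x)=\mathrm{p.v.}\!\int\big(f(\Phi_U(x))-f(x)\big)\,\mathbf n(dU),\qquad \Phi_U(x)=\frac{W_U-g_U(-x)}{g_U(1-x)-g_U(-x)}.
\end{equation}
Here $g_U$ is the Loewner map of a hull $U$, and $W_U$ is the image of its tip. When $U$ is small, $\Phi_U(x)=x+W_U+O(\diam(U)^2)$ and $\Phi_U'(x)=1+O(\diam(U)^2)$, locally uniformly in $x\in(0,1)$.

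\subsection{Quantum half-planes}\label{sec:qhp}
We refer to \cite{DS,She16,DMS} for definitions. A quantum half-plane $(\HH,h,0,\infty)$ is a quantum wedge of weight $2$. We write $\mu$ and $\nu$ for its area and length measures. Its law is invariant under reflection, under the addition of a constant to $h$, and under moving the root by a given quantum length.

\begin{theo}[{\cite[Theorem 1.5 and Section 4.1]{MSW22}}]\label{thm:C}
Draw an independent CPI on a quantum half-plane, and parameterize it by the quantum length of its trunk. The loops that it discovers and the regions that it swallows on each side form Poisson point processes of quantum disks, whose boundary lengths have intensities proportional to $y^{-1-\alpha}dy$. The change in the total boundary length is a centred $\alpha$-stable process, with jumps of both signs. At a stopping time for the explored quantum surface, the unexplored region is a quantum half-plane independent of the explored surface.
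\end{theo}

We regard the explored hull as one quantum surface, decorated with the coloured loops in it. In \cite{MSW22} the independence is stated for the pieces that are cut out, and the proof gives it for the hull. Indeed, it presents the hull as a welding of surfaces independent of the unexplored region, along $\SLE_\kappa$-type curves, and these are conformally removable \cite{She16,DMS}. For the same reason, a union of successive hulls is determined by these hulls and by the positions of their roots.

We also need coordinates. The field $h$ is the sum of its radial part, given by the semicircle averages $h_r(0)$, and of an independent lateral part whose law is invariant under dilations. With $Q=2/\gamma+\gamma/2$, the process $X_t=h_{e^t}(0)+Qt$ is a Brownian motion coming from $-\infty$, with variance $2$ and drift $Q-\gamma$. Put
\[ \rho(y)=\min\{r: X_{\log r}=(2/\gamma)\log y\}. \]
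Thus $B_{\rho(y)}$ is a half-disc of quantum size about $y$. We fix the embedding by $\rho(1)=1$.

For $y\le1$, let $\CF_y$ be generated by $\rho(y)$ and the field outside $B_{\rho(y)}$. Given $\CF_y$, the rescaled radial part inside $B_{\rho(y)}$ has a fixed law. The lateral part inside is conditionally independent of it. It is the sum of a lateral field with zero values on the semicircle, whose law is reflection invariant, and of an $\CF_y$-measurable harmonic function $\mathfrak h_y$ with $\mathfrak h_y(0)=0$. The maximum $\|\mathfrak h_y\|$ of $|\mathfrak h_y|$ on $B_{\rho(y)/2}$ has a Gaussian tail.

The Laplace transform of Brownian hitting times gives, for $y'\le y$,
\begin{equation}\label{eq:kpz}
\E\big[\rho(y')^2\mid\CF_y\big]=\rho(y)^2(y'/y)^\Delta,\qquad\text{where }\Delta>0\text{ and }\Delta(\Delta+\alpha-1)=2\alpha.
\end{equation}
Since $\alpha<3/2$, we have $\alpha<\Delta<2$. Finally, for each fixed $k$,
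\begin{equation}\label{eq:len}
\E\big[\nu[-\rho(y),\rho(y)]^{\alpha-\iota}\big]\le Cy^{\alpha-\iota},\qquad \E\big[\nu[-k\rho(y),0]\,\nu[0,k\rho(y)]\big]\le Cy^2.
\end{equation}
The first bound is the usual moment bound for multiplicative chaos \cite{RV}. For the second, condition on the radial part. The lateral covariance between $e^s$ and $-e^t$ is $-2\log(1+e^{-|s-t|})\le0$. So the conditional expectation is at most a constant times $(\int_{-\infty}^{\log (k\rho(y))}e^{\gamma X_t/2}dt)^2$, whose mean is $Cy^2$.

\section{Crossing estimates}\label{sec:rsw}

\subsection{Sprinkling Brownian loops}
Let $Q$ be a rectangle or a square annulus, tiled by $n$ small equal squares. A Brownian loop \emph{covers} a square if it surrounds it and stays in the concentric square three times as large, which we assume to lie in $D$. Such loops are called \emph{marked}. A square is \emph{occupied} if a loop of the soup covers it.

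\begin{lemma}\label{lem:sprinkle}
Consider a family of disjoint curves in $Q$ that is independent of the marked loops. Suppose that they all join the same two opposite sides, or the two boundary components, and that each meets at least $k$ squares. Then the probability that one of them meets no occupied square is at most $(2n+1)e^{-ck}$.
\end{lemma}

\begin{proof}
The curves are ordered, linearly or cyclically, and those that meet a given square form an interval. So the set of squares met by a curve takes at most $2n+1$ values. The loops that cover a given square have a positive mass which does not depend on the square, and a loop covers a bounded number of squares. Hence a given set of $k$ squares is unoccupied with probability at most $e^{-ck}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rsw}]
We work on the lattice, with bounds that do not depend on its small mesh. Toss a coin for each Brownian loop, and give each cluster the colour of its largest loop. Let $\omega$ be the colouring of the model. Let $\omega'$ be the colouring obtained from the same coins after the marked loops are deleted from the soup. Then $\omega'$ is independent of the marked loops.

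For small $\eps$, each loop of $\Gamma$ that contains a marked loop is a hole. We call these holes \emph{affected}. The colourings $\omega$ and $\omega'$ agree outside the affected holes. Given the soup, both are increasing functions of independent fair coins, and reversing all the coins reverses all the colours.

(i) Let $G$ be the event that every interface of $\omega'$ that joins the long sides of $Q$ meets an occupied square. We claim that
\begin{equation}\label{eq:chain}
\begin{gathered}
\text{if }\p[G\mid\text{soup}]\ge1/4,\text{ then with conditional probability at least }c(n),\\
\text{a path that is blue outside the affected holes crosses $Q$ lengthwise.}
\end{gathered}
\end{equation}
On $G$, the parts of the interfaces that lie outside the occupied squares do not separate the short sides. So there is a list of distinct occupied squares such that, after the two short sides are added at its ends, consecutive terms are joined by paths in $Q$ that are monochromatic in $\omega'$. There are at most $3\,n!$ lists, so one of them works with conditional probability at least $q=1/(12\,n!)$. By colour symmetry, each of its links is realized by a blue path with probability at least $q/2$. By the FKG inequality, all of them are with probability at least $(q/2)^{n+1}$. As occupied squares lie in affected holes, \eqref{eq:chain} follows.

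There are at most $n$ affected holes. By FKG again, requiring them to be blue costs at most a factor $2^{-n}$. For squares of side $t$, Lemma~\ref{lem:sprinkle} gives $\p[G^c]\le Ct^{-2}e^{-c/t}$. We take $t$ small and apply Markov's inequality.

(ii) Fix $w$, and let $A(r,r')$ be the square annulus centred at $w$ with radii $r,r'$. For each $s=10^{-k}$ with $N\le k<2N$, tile $A(2s,7s)$ by $n=O(t^{-2})$ squares of side $ts$. Delete the marked loops of all these scales at once. Let $G_s$ be the event that $G$ holds for the four overlapping rectangles that make up $A(4s,5s)$, and that every cluster of unmarked loops which crosses the middle half of $A(2s,3s)$ or of $A(6s,7s)$ meets an occupied square there.

Given $\omega'$ and the unmarked loops, the events $G_s$ are independent. By Lemma~\ref{lem:sprinkle}, applied to the interfaces and to one crossing path from each cluster, each of them fails with probability at most $q_t=Ct^{-2}e^{-c/t}$. So at least half of them fail with probability at most $2^Nq_t^{N/2}$. Hence, outside an event of probability $2^{N+1}q_t^{N/2}$, some scale satisfies $\p[G_s\mid\text{soup}]\ge1/4$. Fix such a scale. By \eqref{eq:chain} and FKG, with conditional probability at least $c(n)^4$ there is a circuit in $A(4s,5s)$ that is blue outside the affected holes.

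Suppose that a hole meets $A(4s,5s)$ and contains a marked loop of another scale. It then crosses $A(2s,3s)$ or $A(6s,7s)$. If its boundary does not cross that annulus, the hole contains a circuit of the annulus, and this circuit is blue with probability $1/2$. Otherwise its cluster contains a path that crosses the middle half. This path either uses a marked loop of scale $s$, or lies in a cluster of unmarked loops, which meets an occupied square. In both cases the hole contains an occupied square of scale $s$. So we may assume that at most $n$ affected holes meet $A(4s,5s)$, and a blue circuit has conditional probability at least $c_0=2^{-n}c(n)^4$.

Fix $t$ so small that $2^Nq_t^{N/2}=o(10^{-4N})$. A union bound over a grid of points $w$ with spacing $10^{-2N}$ completes the proof.
\end{proof}

We will use part (ii) in the following way. Take radii $R_1\gg r_1\gg R_2\gg r_2\gg\cdots$ and the corresponding annuli around a point $w$. A hole is \emph{shared} if it meets two of them. In that case, for some $j$, it has diameter at least $r_j/2$ and comes within $R_{j+1}$ of $w$. Given $\Gamma$, the events that the $j$th annulus contains a circuit of a prescribed colour \emph{outside the shared holes} are independent, and each has probability at least $c_0$.

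\subsection{Estimates up to the boundary}
Brownian loops do not reach $\partial D$. However, the boundary of a quantum half-plane can be viewed as the boundary of a hole.

\begin{corollary}\label{cor:bdry}
For a quantum half-plane with an independent $\CLE_\kappa$, Theorem~\ref{thm:rsw}(ii) holds for compact sets $K\subset\overline\HH$. Here we condition on $h$ and $\Gamma$, and circuits need to be blue only inside $\HH$. Moreover, for $x\in\R$ and $R,\theta>0$, there is $c>0$ such that the following holds with probability at least $1-\theta$ for small $\eps$: given $h$ and $\Gamma$, a blue path in $B(x,R)$ joins $\R$ to height $c$ with probability at least $c$.
\end{corollary}

\begin{proof}
Run a CPI in another quantum half-plane until it finds a loop $\ell$ of length at least $L$. Root the unexplored region at the midpoint of the arc formed by $\ell$. By Theorems~\ref{thm:B} and~\ref{thm:C}, this is a copy of our decorated half-plane. With probability tending to $1$ as $L\to\infty$, its uniformizing map extends to a homeomorphism from a neighbourhood of $K$ in $\overline\HH$ onto a relatively open subset of the closed exterior of $\ell$, away from the boundary of the larger surface. This map does not depend on $\eps$.

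Apply Theorem~\ref{thm:rsw}(ii) in the larger surface, and transfer the circuits by conformal invariance. For the last statement, apply Theorem~\ref{thm:rsw}(i) to a small rational rectangle near the image of $x$, with one short side inside $\ell$ and the other outside.
\end{proof}

No large loop comes very close to a given boundary point $x$. Therefore:
\begin{equation}\label{eq:arm}
\begin{gathered}
\text{with probability tending to $1$ as $\eps\to0$ and then $r\to0$,}\\
\text{half-circuits of both colours in $B(x,R)$ surround $B(x,r)$.}
\end{gathered}
\end{equation}
By scaling, for fixed $\eps$ there are also half-circuits of both colours around $0$ at arbitrarily large scales.

\section{Peeling along the percolation interface}\label{sec:peel}

From now on $h$ is a quantum half-plane. Let $\eta$ be the $\eps$-percolation interface from $0$ to $\infty$, with blue on its left. For a marked surface $H=(h,a,b)$ with $a<0<b$, put
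\begin{gather*}
p(H)=\p[\eta\text{ hits }[b,\infty)\text{ before }(-\infty,a]\mid h],\\
\xi=\frac{-a}{b-a},\qquad z=(\nu[a,0],\nu[0,b]).
\end{gather*}
Thus $p(H)$ is the conditional probability of a blue crossing from $[a,0]$ to $[b,\infty)$. We call the point where the two colours meet the \emph{corner}. Let $m=\p(dh)\,\nu(da)\,\nu(db)$. Under $m$, the surface has law $\p$ and $z$ is independently distributed according to Lebesgue measure. For a compact set $K\subset(0,\infty)^2$, we write $\int_K$ for the integral over $\{z\in K\}$. Our goal is to show that
\begin{equation}\label{eq:goal}
\lim_{\eps\to0}\int_K(p-F(\xi))^2\,dm=0 .
\end{equation}

\subsection{Chunks and steps}
A \emph{chunk of scale $\delta$} is a CPI run until it discovers a loop of area at least $\delta^2$. By Theorem~\ref{thm:C}, such loops arrive at rate $c\delta^{-\alpha}$. We take $\delta=\sqrt\eps$ unless stated otherwise.

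Start from the empty hull $U_0$ and the root $x_0=0$. Given $U_n$ and $x_n$, run a chunk from $x_n$ in $\HH_n=\HH\setminus U_n$, with the given loops and colours, and add its hull to obtain $U_{n+1}$. Let $x_{n+1}$ be the point where $\eta$ first reaches the closure of $\HH_{n+1}$. For $\sigma>\delta$, let $T$ be the index of the first chunk whose last loop has area at least $\sigma^2$. We call the first $T$ chunks a \emph{$\sigma$-step}. Note that $\E[T]=(\sigma/\delta)^\alpha$.

Whether a loop of $U_n$ is a hole can be read from the quantum surface $U_n$. By the locality of $\eta$, the position of $x_n$ is then a function of this decorated surface and of independent randomness. Theorems~\ref{thm:B} and~\ref{thm:C} now give two Markov properties, by induction.
\begin{itemize}
\item The surface $\HH_n$ rooted at $x_n$ is a quantum half-plane with an independent coloured CLE, and it is independent of the explored surface. The same holds for $\HH_T$ rooted at the tip of the last chunk.
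\item Given $h$, the bubbles of the successive chunks form a single Poisson point process with intensity $dt\otimes\mathbf n$.
\end{itemize}

Let $H'$ be the surface $\HH_T$, with its corner at the tip of the last chunk and with marks $a,b$. Let $\xi'$ be its cross-ratio. If the step swallows a mark, we set $p(H')=\xi'=0$ when $a$ is swallowed first, and $p(H')=\xi'=1$ when $b$ is. Otherwise the boundary lengths of $H'$ are $z+Z$, where $Z=(Z_1,Z_2)$ does not depend on the marks.

Reflection and exchange of colours show that $Z$ has the same law as $(Z_2,Z_1)$. The sum $Y=Z_1+Z_2$ is not affected by the changes of root. It is the increment of the stable process up to the first loop of area at least $\sigma^2$. So $Y/\sigma$ has a fixed centred law, with moments of all orders less than $\alpha$.

The next two lemmas are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:trunk}
Fix $\sigma$ and $R$. Among the chunks of a $\sigma$-step that start while the hull is contained in $B_R$, the largest diameter of a trunk tends to $0$ in probability as $\eps\to0$.
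\end{lemma}

\begin{lemma}\label{lem:contain}
Let $U^-$ be the hull of a $\sigma$-step without its last loop. For all $A>0$ and $c\in(0,1)$ there is $C$ such that, for $y\ge\sigma$,
\[ \limsup_{\eps\to0}\p[U^-\not\subset B_{c\rho(y)}]\le C(\sigma/y)^A . \]
\end{lemma}

Let $I$ be the quantum length of the part of $\R$ that the step swallows. The new boundary has length $I+Y$, so $|Z|\le C(I+|Y|)$. Lemma~\ref{lem:contain} with $y=\sigma^{1-\iota}$ and \eqref{eq:len} give, after renaming $\iota$,
\begin{equation}\label{eq:Z}
\limsup_{\eps\to0}\E\big[(|Z|+I)^2\wedge1\big]\le C\sigma^{\alpha-\iota}.
\end{equation}

\subsection{Restarting after a step}\label{sec:restart}
The hull $U_T$ is slightly larger than that of $\eta$, and its boundary does not really have the colours that $p(H')$ assigns to it. We now show that this does not matter.

\begin{proposition}\label{prop:restart}
For fixed $\sigma$ and $K$, we have $\int_K\big|p(H)-\E[p(H')\mid H]\big|\,dm\to0$ as $\eps\to0$.
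\end{proposition}

\begin{proof}
We call an event \emph{likely} if its probability tends to $1$ when $\eps$, and then the auxiliary radii, tend to $0$. By Lemma~\ref{lem:contain} we may work in a bounded region.

\emph{Step 1: the interface hits what it approaches.} Fix $R$. We claim that the following is likely as $r\to0$. If $\eta$, with the holes that it has hit, comes within $r$ of a hole $\ell$ of diameter at least $R$, then it hits $\ell$ or disconnects it from $\infty$ before moving a further distance $R$.

There are finitely many such holes. Stop $\eta$ when it first comes within $r$ of $\ell$, and take many annuli around its tip. As large loops are at positive distance from each other, we can choose the radii so that only $\ell$ is shared. By Corollary~\ref{cor:bdry}, we likely find many circuits of alternating colours, where colours are prescribed only in the unexplored domain and outside $\ell$. Each circuit has an arc that separates the tip from $\infty$, and once such an arc avoids $\ell$, so do the later ones. If arcs of both colours meet $\ell$, they join $\ell$ to the two sides of the boundary, and $\eta$ must hit $\ell$. If arcs of both colours avoid $\ell$, then $\eta$ touches both sides in order to pass them, and it disconnects $\ell$. The remaining arcs keep $\eta$ in the outer disc until then. This proves the claim.

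In the same way, $\eta$ likely hits $(-\infty,a]$ or $[b,\infty)$ right after coming close to it. Here we use that, by \eqref{eq:arm}, it stays away from $a$ and $b$.

\emph{Step 2: three domains.} Let $\ell_*$ be the last loop of the step. Let $\tau'$ be the time at which $\eta$ reaches $x_{T-1}$, and let $\tau$ be the time at which it hits or disconnects $\ell_*$. By Lemma~\ref{lem:trunk} and Step~1, $\eta[\tau',\tau]$ has diameter $o(1)$. It lies next to the macroscopic loop $\ell_*$, hence away from $\R$ and from the other macroscopic loops. Let $\Omega$ be the unbounded component of the complement of $\eta[0,\tau]$ and of the holes that it hits. By Step~1, it is likely that
\begin{equation}\label{eq:outside}
\text{every macroscopic hole close to $\eta[0,\tau]$ lies outside $\Omega$ and outside $\HH_T$.}
\end{equation}
By Lemma~\ref{lem:trunk}, this applies to all the macroscopic loops found by the chunks.

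If a chunk swallows a mark, then $\eta$ is within $o(1)$ of the corresponding half-line, and it likely hits it at once. Conversely, a half-line hit by $\eta[0,\tau']$ is reached by the hull. So when a mark is swallowed, the crossing event is decided as in our convention for $p(H')$.

Suppose now that no mark is swallowed, so that $\eta[0,\tau]$ likely stays away from the two half-lines. Let $R_\eps\to0$ slowly. Let $\Omega_0$ be the unbounded component of $\Omega$ minus the $R_\eps$-neighbourhood of $\eta[0,\tau]$. By Lemma~\ref{lem:trunk} and \eqref{eq:outside}, it is likely that $\Omega_0\subset\HH_T$.

Let $\Omega'$ be either $\Omega$ or $\HH_T$. Each point of $\partial\Omega_0$ is joined to the complement of $\Omega'$ by a connected set of diameter $o(1)$ that avoids $\Omega_0$. By Beurling's estimate, the Loewner maps of $\Omega_0$ and $\Omega'$ therefore differ by $o(1)$, uniformly on $\Omega_0$. The corners of $\Omega$ and $\HH_T$ also have images within $o(1)$ of each other. Indeed, the same argument shows this before the last chunk, when both corners are $\eta(\tau')$. Afterwards both move by $o(1)$, apart from a jump to the end of $\ell_*$ that its colour prescribes. We give $\Omega_0$ the corner with the same image as that of $\Omega$. By the Markov property, the images of $a$, of the corner and of $b$ are likely to be well separated.

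\emph{Step 3: the crossing events agree.} Colour the lattice afresh, keeping the colours of the holes. By the domain Markov property, a blue crossing of $\Omega$ has the same conditional probability as the original crossing. A blue crossing of $\HH_T$ has conditional probability $p(H')$. So it suffices to show that a blue crossing of $\Omega_0$ likely implies one of $\Omega'$. The same argument then applies to yellow crossings, and duality gives the converse.

For $\Omega'=\Omega$, we condition on $h$, $\Gamma$ and $\eta[0,\tau]$, separately for each of the finitely many candidates for $\ell_*$. For $\Omega'=\HH_T$, we also condition on the chunks. In both cases the holes in $\Omega'$ have independent fair colours. (The small holes of $\HH_T$ hit between $\tau'$ and $\tau$ are an exception, but they spoil at most one annulus.) By \eqref{eq:outside}, we can choose the annuli around any $w\in\partial\Omega_0$ so that no shared hole lies in $\Omega'$. Hence any disc of radius $o(1)$ about $w$ is likely surrounded by circuits of diameter $o(1)$ that have either prescribed colour inside $\Omega'$.

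Let $\pi$ be the blue crossing of $\Omega_0$ closest to $(-\infty,a]$. Let $w$ be its endpoint on the arc between $a$ and the corner. By Wolff's lemma, small conformal neighbourhoods of these two points are cut off by short crosscuts, and the yellow circuits around these crosscuts keep $\pi$ out. So the image of $w$ is likely to be well inside the image of the arc.

Extend $\pi$ from $w$ to $\partial\Omega'$ by a set of diameter $o(1)$ outside $\Omega_0$. The colours needed to find $\pi$ lie on one side of the resulting crosscut. On the other side, a blue circuit around $w$ likely joins $\pi$ to $\partial\Omega'$. By Beurling's estimate, the image of the point that it reaches is within $o(1)$ of the image of $w$. This point therefore lies between $a$ and the corner of $\Omega'$, and we have found a blue crossing of $\Omega'$.
\end{proof}

\section{The influence of a small half-disc}\label{sec:inf}

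\subsection{Moving the corner}
Let $p^y(H)$ be the crossing probability after the corner is moved to the right by quantum length $y$. It is non-decreasing in $y$. Monotonicity alone bounds the integral below by $Cy$. We obtain a better exponent from the martingale property, as in Caccioppoli's inequality.

\begin{lemma}\label{lem:cacc}
For all small $y$, $\displaystyle\limsup_{\eps\to0}\int_K(p^y-p)^2\,dm\le Cy^{\alpha-\iota}$.
\end{lemma}

\begin{proof}
Perform one step with $\sigma=y$. Let $\chi\ge0$ be smooth, with compact support in $(0,\infty)^2$, and equal to $1$ near $K$. By Proposition~\ref{prop:restart} and the Markov property,
\begin{align*}
\int\chi(z)\,\E[(p(H')-p(H))^2\mid H]\,dm&=\int\chi(z)\big(\E[p(H')^2\mid H]-p(H)^2\big)\,dm+o(1)\\
&\le\int\big|\E[\chi(z-Z)]-\chi(z)\big|\,dz+C\,\p[I\ge c]+o(1).
\end{align*}
The last integral is at most $C|\E[Z;|Z|\le1]|+C\,\E[|Z|^2\wedge1]$. By symmetry, both coordinates of the truncated mean are equal to $\frac12\E[Y;|Z|\le1]=-\frac12\E[Y;|Z|>1]$. By H\"older's inequality and \eqref{eq:Z}, the whole expression is $O(y^{\alpha-C\iota})$.

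Now condition on everything in the step except the colour of its last loop. The corner of $H'$ is equally likely to be either end of that loop. So the conditional mean of $(p(H')-p(H))^2$ is at least a quarter of the squared difference between the two possible values of $p(H')$. With probability bounded below, this loop has length at least $y$ and all the changes of length are small. The unexplored surface rooted at the left end of the loop is a half-plane independent of these lengths. Hence the left side of the display is at least $c\int_K(p^y-p)^2\,dm$.
\end{proof}

\subsection{Covering a half-disc}
The \emph{size} of a hull is the length of the boundary that it swallows plus the length of the boundary that it creates.

\begin{lemma}\label{lem:cover}
Let $x>0$, and let $d$ be the Euclidean length of the set of boundary points within quantum length $x$ of $0$. There is a Markovian exploration by chunks, not depending on $\eps$, whose final hull $V$ contains $B_{4d}$ and satisfies $\E[\mathrm{size}(V)^{\alpha-\iota}]\le Cx^{\alpha-\iota}$.
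\end{lemma}

\begin{proof}
We proceed in rounds. A round starts with a closed boundary arc of some length $L$. It peels chunks of scale $L$, each from the leftmost point of the arc that is not yet swallowed, until the whole arc is swallowed. The number of chunks has an exponential tail. So $G=2+\mathrm{size}/L$ has moments of all orders less than $\alpha$. Inside the hull of the round, the extremal distance $e$ from the arc to the new boundary is positive, and it is a function of the explored surface. The next round starts with an arc of length $GL$ that contains the new boundary.

We start with the given interval. The pairs $(G_i,e_i)$ are then i.i.d. Stop when $\sum e_i$ exceeds a large constant $C_0$. By the series law and Teichm\"uller's extremal length estimate, the hull now contains $B_{4d}$. Let $q=\alpha-\iota$, and choose $\lambda$ so large that $\beta=\E[G^qe^{-\lambda e_1}]<1$. Then
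\[ \E[\mathrm{size}(V)^q]\le Cx^q\sum_n\E\Big[\prod_{i\le n}G_i^q;\ \sum_{i<n}e_i\le C_0\Big]\le C'x^q\sum_n\beta^{n-1}.\qedhere \]
\end{proof}

We now fix a small $\sigma$. We write $A\preceq B$ if $\limsup_{\eps\to0}A\le C\sigma^{-C'\iota}B$, where $C'$ depends only on $\kappa$.

Let $y\in[\sigma,1]$, and suppose that $a$ and $b$ lie outside $B_{4\rho(y)}$. Select the holes using only the part of $\mu$ outside $B_{\rho(y)}$. As $\eps\to0$, this changes the colouring only inside $B_{2\rho(y)}$, with probability tending to $1$. Let $\pi_y$ be the conditional probability, given $H$, that the crossing event can be altered by recolouring $B_{2\rho(y)}$. Set $\pi_y=0$ if a mark lies in $B_{4\rho(y)}$. Then $\pi_y$ depends only on $\CF_y$ and the marks.

\begin{proposition}\label{prop:inf}
We have $\int_K\pi_y^2\,dm\preceq y^\alpha$, uniformly in $y\in[\sigma,1]$.
\end{proposition}

\begin{proof}
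Let $x=C\sigma^{-\iota}y$, which we may assume to be small. Let $\Xi$ be the event that $\nu[0,\rho(y)/2]\le x$ and $\nu[-\rho(y),\rho(y)]\le c$, where $c$ is small in terms of $K$. If $\|\mathfrak h_y\|\le\iota\log(1/\sigma)$, the first condition has probability at least $3/4$ given $\CF_y$, by Markov's inequality. Together with \eqref{eq:len}, this shows that $\p[\Xi\mid\CF_y]\ge1/2$ outside an event of probability $O(y^{\alpha-\iota})$. Neither $\pi_y$ nor the boundary lengths outside $B_{\rho(y)}$ depend on the field inside. Hence
\[ \int_K\pi_y^2\,dm\le2\int_{K'}\pi_y^2\,\one_\Xi\,dm+Cy^{\alpha-\iota}, \]
where $K'$ is a compact neighbourhood of $K$.

On $\Xi$, the hull $V$ of Lemma~\ref{lem:cover} contains $B_{2\rho(y)}$. Suppose that its size is at most $c$. Let $p^-$ and $p^+$ be the crossing probabilities of $\HH\setminus V$ with the corner at the left and at the right end of its new boundary. A blue crossing for the first choice, or a yellow one for the second, decides the original event whatever the colours in $V$ are. Thus, on $\Xi$,
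\[ \pi_y\le\E\big[p^+-p^-;\ \mathrm{size}(V)\le c\mid H\big]+\p[\mathrm{size}(V)>c\mid H]+o(1). \]
We square this and integrate. By Jensen's inequality, the Markov property and Lemma~\ref{lem:cacc}, the limit superior of the result is at most $C\,\E[\mathrm{size}(V)^{\alpha-\iota}]\le Cx^{\alpha-\iota}$.
\end{proof}

\section{The drift of the cross-ratio}\label{sec:drift}

\subsection{Odd local functions of the field}
Let $y_0$ be the power of $2$ in $[\sigma^{1-\iota},2\sigma^{1-\iota})$, and put $\rho_0=\rho(y_0)$. Fix a compact interval $J\subset(0,1)$. Let $M$ be the largest power of two $y\le1$ such that $4\rho(y)\le\min(|a|,b)$. Let $\CS$ be the set where $\xi\in J$, $M\ge y_0$, and the lengths $\nu[a,-\rho(M)]$ and $\nu[\rho(M),b]$ are at most $\max_K|z|$. It contains the set where $z\in K$, $\xi\in J$ and $M\ge y_0$.

\begin{lemma}\label{lem:odd}
Let $d(h)$ be a function of $\rho_0$ and of the field in $B_{\rho_0}$. Suppose that it changes sign under reflection in the imaginary axis and that $|d|\le\rho_0$. Let $G=\psi(z)\big(\phi_1(\xi)p+\phi_2(\xi)\big)$, where $\psi$ is Lipschitz and supported in $K$, and $\phi_1,\phi_2$ are bounded. Then
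\[ \int_\CS\frac{\rho_0^2}{(b-a)^2}\,dm\preceq\sigma^\Delta\qquad\text{and}\qquad\Big|\int_\CS\frac{G\,d(h)}{b-a}\,dm\Big|\preceq\sigma^{(\alpha+\Delta)/2}. \]
The bounds depend on $\psi,\phi_1,\phi_2$ only through their norms.
\end{lemma}

\begin{proof}
In this proof $x$ and $y$ are powers of $2$ in $[y_0,1]$. The marginal of $h$ under the restriction of $m$ to $\CS$ is at most $C\log(1/\sigma)\,\p$. The set $\CS_y=\CS\cap\{M\ge y\}$, and the value of $M$ on it, are determined by $\CF_y$ and the marks. Given these, the field in $B_{\rho(y)}$ has the law described in Section~\ref{sec:qhp}. Let $G_y$ and $d_y$ be the corresponding conditional means of $G$ and $d$ on $\CS_y$.

If $\xi\in J$ and $M=x<1$, both marks lie within $C\rho(2x)$ of the origin. By \eqref{eq:len}, $m(\CS\cap\{M=x\})\le Cx^2$, and this also holds for $x=1$. Since $b-a\ge\rho(M)$ and $\Delta<2$, \eqref{eq:kpz} gives
\begin{equation}\label{eq:rho}
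\int_{\CS_y}\frac{\rho(y)^2}{(b-a)^2}\,dm\le C\sum_{x\ge y}x^2(y/x)^\Delta\le Cy^\Delta .
\end{equation}
The case $y=y_0$ is the first claim.

To estimate $d_y$, condition also on the radial part, which determines $\rho_0$. Suppose that $\rho_0\le\rho(y)/8$. Multiply $\mathfrak h_y$ by a radial cutoff that equals $1$ on $B_{\rho_0}$ and vanishes outside $B_{2\rho_0}$. Because $\mathfrak h_y(0)=0$, the product has Dirichlet norm at most $C\|\mathfrak h_y\|\rho_0/\rho(y)$. By the Cameron--Martin theorem, this also bounds the total variation distance from the law of the field in $B_{\rho_0}$ to a reflection invariant law, under which $d$ has mean zero. If $\rho_0>\rho(y)/8$, we simply use $|d|\le8\rho_0^2/\rho(y)$. Averaging with \eqref{eq:kpz}, we get
\begin{equation}\label{eq:dy}
|d_y|\le C(1+\|\mathfrak h_y\|)\,\rho(y)\,(y_0/y)^\Delta .
\end{equation}
We may replace $\|\mathfrak h_y\|$ by $\log(1/\sigma)$. Indeed, the exceptional set has measure smaller than any power of $\sigma$, and $|d|\le b-a$ on $\CS$.

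Next, resample the field in $B_{\rho(y)}$. This changes $p$ by at most $\pi_y+o(1)$. It changes $z$ by at most the sum of the old and new lengths of $[-\rho(y),\rho(y)]$, and it does not change $\xi$. By Proposition~\ref{prop:inf} and \eqref{eq:len},
\begin{equation}\label{eq:Gy}
\int_{\CS_y}(G-G_y)^2\,dm\preceq y^\alpha .
\end{equation}

Set $G_{y_0/2}=G$ and $d_{y_0/2}=d$. Decomposing $G$ into martingale increments gives
\[ \int_\CS\frac{G\,d}{b-a}\,dm=\int_\CS\frac{G_M\,d_M}{b-a}\,dm+\sum_y\int_{\CS_y}\frac{(G_{y/2}-G_y)\,d_{y/2}}{b-a}\,dm. \]
By \eqref{eq:dy}, the first term is $\preceq\sum_xx^2(y_0/x)^\Delta\le Cy_0^\Delta$ in absolute value. By the Cauchy--Schwarz inequality and \eqref{eq:rho}--\eqref{eq:Gy}, the term with index $y$ is $\preceq y^{(\alpha+\Delta)/2}(y_0/y)^\Delta$ in absolute value. As $\Delta>\alpha$, the sum is dominated by $y=y_0$.
\end{proof}

\subsection{The drift during one step}
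We do not know that $F$ is smooth. We therefore use the following substitute, which is constructed in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:f}
For each small $\theta>0$ there is a smooth function $f:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, such that $|f-F|\le C\theta$ and such that, for the CPI with any marks,
\[ \E\int_0^\infty|\CL f(\xi_t)|\,d\Lambda_t\le C\theta . \]
\end{lemma}

Since $f$ is constant near both ends, $\CL f$ is bounded. Put $u(H)=p(H)-f(\xi)$.

\begin{proposition}\label{prop:drift}
Let $\psi$ range over a bounded family of Lipschitz functions supported in $K$. There is a constant $C$, not depending on $\theta$, such that as $\sigma\to0$,
\[ \limsup_{\eps\to0}\ \sup_\psi\Big|\int\psi(z)\,u\ \E[f(\xi')-f(\xi)\mid H]\,dm\Big|\le(C\theta+o(1))\,\sigma^\alpha . \]
\end{proposition}

\begin{proof}
Put $\varrho=\rho_0/(b-a)$. We first discard the set where $\varrho>\sigma^{c_1}$, for a small constant $c_1$ that does not depend on $\iota\le1/20$. On this set, either $\rho_0>\sigma^{c_1}\rho(\sigma^{9/10})$, or both marks lie in $B_{\rho(\sigma^{9/10})}$. The first event has probability $O(\sigma^2)$ if $c_1$ is small, by the Gaussian tail of $X$. For $z\in K$, the second has probability $O(\sigma^{9/5})$ by \eqref{eq:len}. Both are $o(\sigma^\alpha)$.

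Now condition on $H$, and follow the step with the time of its bubbles. Call a bubble \emph{large} if its diameter exceeds $\rho_0/20$. Let $\zeta$ be the first time at which the step ends, a large bubble appears, or the hull leaves $B_{\rho_0/20}$. By Lemma~\ref{lem:contain}, $\zeta$ is the end of the step outside an event of total probability $O(\sigma^2)$.

Let $W^*$ be the position of the driving function at time $\zeta$. We include in it all the changes of root, but not the large bubble if there is one. Everything that contributes to $W^*$ takes place in $B_{\rho_0}$. The law of the loops, the percolation and the CPI is invariant under reflection combined with the exchange of colours. So $d(h)=\E[W^*\mid h]$ satisfies the hypotheses of Lemma~\ref{lem:odd}.

Let $J$ be a compact interval containing a neighbourhood of the support of $f'$. Apart from the large bubble, $f$ changes by $f'(\xi)W^*/(b-a)+O(\varrho^2)\one_{\xi\in J}$. The compensator of the jump caused by the large bubble is given by the part of the integral \eqref{eq:gen} over large bubbles. By the symmetry of $\mathbf n$, the remaining part is $O(\varrho^{3-2\alpha})\one_{\xi\in J}$. Since $\zeta$ comes no later than the first large bubble, $\E[\Lambda_\zeta\mid H]\le C\varrho^{2\alpha-1}$. Altogether, up to an error whose integral is $O(\sigma^2)$,
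\[ \E[f(\xi')-f(\xi)\mid H]=\frac{f'(\xi)\,d(h)}{b-a}+O(\varrho^2)\one_{\xi\in J}+\E\Big[\int_0^\zeta\CL f(\xi_t)\,d\Lambda_t\Bigm|H\Big]. \]
By Lemma~\ref{lem:odd}, the first two terms contribute $o(\sigma^\alpha)$ if $\iota$ is small, because $\Delta>\alpha$.

For the last term we compare with a single CPI. Let $e(H)$ be the conditional mean of $\int|\CL f|\,d\Lambda$ over one chunk started from $H$. Let $K'$ be a compact neighbourhood of $K$, and $K''$ one of $K'$. Start a CPI from the restriction of $m$ to $\{z\in K''\}$, and cut it into chunks. During the first $c\delta^{-\alpha}$ chunks, the boundary lengths change by little with probability at least $1/2$. So before each of these chunks, the law of the marked surface is at least $m/2$ on $\{z\in K'\}$. Lemma~\ref{lem:f} then gives
\[ \int_{K'}e\,dm\le C\theta\,\delta^\alpha . \]

In our step, the law of the marked surface before the $n$th chunk is at most $\p[T\ge n]\,m$. So the chunks that start with lengths in $K'$ contribute at most $C\theta\delta^\alpha\,\E[T]=C\theta\sigma^\alpha$. As in \eqref{eq:Z}, the lengths leave $K'$ before time $\zeta$ with probability $O(\sigma^{\alpha-C\iota})$. After that, the rest of the integral has conditional mean $O(\varrho^{2\alpha-1})=O(\sigma^{c_1})$. This contributes $o(\sigma^\alpha)$ if $\iota$ is small compared with $c_1$.
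\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The quantum half-plane}
Let $v(z)$ be the mean of $u(H)^2$ when the boundary lengths are $z$, and put $v=0$ outside $(0,\infty)^2$. We have
\[ u(H)^2\le u(H')^2-2u(H)\big(u(H')-u(H)\big), \]
and $u(H')=0$ if a mark is swallowed. For $\psi\ge0$, Propositions~\ref{prop:restart} and~\ref{prop:drift} and the Markov property therefore give
\begin{equation}\label{eq:sub}
\int\psi(z)\,v(z)\,dz\le\int\psi(z)\,\E[v(z+Z)]\,dz+(C\theta+o(1))\,\sigma^\alpha .
\end{equation}
Here and below, $o(1)$ refers to the limit $\eps\to0$ followed by $\sigma\to0$.

Fix a small $\lambda>0$. Let $\bar v$ be the convolution of $v$ with a smooth probability density supported in the disc of radius $\lambda/2$. Applying \eqref{eq:sub} to the translates of this density, we get
\[ \bar v(z)\le\E[\bar v(z+Z)]+(C_\lambda\theta+o(1))\,\sigma^\alpha\qquad\text{for all }z\in[\lambda,1/\lambda]^2 . \]
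Let $(z_n)$ be the random walk with increments distributed as $Z$, started in a fixed compact set. Let $N$ be its exit time from this square. Since $\p[Y>2/\lambda]\ge c_\lambda\sigma^\alpha$, we have $\E[N]\le C_\lambda\sigma^{-\alpha}$. By optional stopping,
\[ \bar v(z_0)\le\E[\bar v(z_N)]+C_\lambda\theta+o(1). \]

The sum of the coordinates of $z_n$ is the stable process of Theorem~\ref{thm:C}, observed at times that become dense as $\sigma\to0$. This process oscillates and does not creep downwards. So, with probability tending to $1$ as $\lambda\to0$, the sum first leaves $(\sqrt\lambda,1/\lambda)$ by a jump to below $-2\lambda$. On this event, either $\bar v(z_N)=0$, or one coordinate of $z_N$ is less than $\lambda$ while the other is at least $\sqrt\lambda/2$.

When the ratio of the two lengths is extreme, $p$ and $F(\xi)$ are with high probability both close to $0$ or both close to $1$. This follows from scaling and \eqref{eq:arm}. Hence $\E[\bar v(z_N)]\le C\theta^2+o_\lambda(1)+o(1)$, where $o_\lambda(1)\to0$ as $\lambda\to0$. Integrate over $z_0$, and let $\eps$, $\sigma$, $\theta$ and $\lambda$ tend to $0$ in this order. This proves \eqref{eq:goal}.

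The function $p(h,a,b)$ is monotone in $a$ and in $b$, the measure $\nu$ has full support, and $F$ is continuous. It follows that
\begin{equation}\label{eq:hp}
p(h,a,b)\to F\big({-a}/(b-a)\big)\quad\text{in probability, locally uniformly in }a<0<b .
\end{equation}

\subsection{The free boundary field}
Map the disc onto $\HH$ as in the statement, and let $\tilde h$ be the field in the new coordinates. Let $\p'$ be the law of a quantum half-plane dilated by an independent log-normal factor. On each half-annulus $A_n=B_n\setminus B_{1/n}$, the law of $\tilde h$ is absolutely continuous with respect to $\p'$. In particular \eqref{eq:arm} holds for the free field at any given point of the circle, since we may choose a map that does not send this point to $0$ or $\infty$.

Extend the restriction of $\tilde h$ to $A_n$ to a field $h_n$ on $\HH$, using the conditional law under $\p'$. The law of $h_n$ is absolutely continuous with respect to $\p'$, so \eqref{eq:hp} holds for $h_n$. As $\eps\to0$, the colourings defined by $\tilde h$ and $h_n$ agree in $A_{n/2}$ with probability tending to $1$. By \eqref{eq:arm} at $x_2$ and $x_4$, the probability that the crossing event depends on the colours outside $A_{n/2}$ tends to $0$ as $\eps\to0$ and then $n\to\infty$. Theorem~\ref{thm:main} follows. \qed

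\appendix

\section{Proof of Lemmas~\ref{lem:trunk} and~\ref{lem:contain}}\label{app:A}

An event depending on $t$ is \emph{very likely} if, after $\eps\to0$, its complement has probability $O(t^A)$ for every $A$.

\begin{lemma}\label{lem:trials}
Fix $c\in(0,1)$. For a quantum half-plane with $\rho(1)=1$, the following events are very likely as $t\to0$.
\begin{enumerate}[(a)]
\item In $B_c$, a blue path from the negative axis and a yellow path from the positive axis reach height $t^2$.
\item Every loop that meets $B_1$ and has diameter at least $t^{1/4}$ surrounds a square of side $t^3$, which lies in $B_2$ at height at least $t/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N=\lfloor t^{-1/4}/20\rfloor$ boundary points $x_i$ with spacing $2t^{1/2}$. Say that $x_i$ is \emph{spoiled} if a single Brownian loop joins $B(x_i,t^{3/4})$ to $\partial B(x_i,t^{1/2})$. The loops in $\HH$ that spoil $j$ given points have mass $O(t^{j/2})$. So at least $k$ points are spoiled with probability $O(N^kt^{k/2})=O(t^{k/4})$. Near a point that is not spoiled, the soup agrees with its restriction to $B(x_i,t^{1/2})$, and these restrictions are independent.

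(a) Apply the last statement of Corollary~\ref{cor:bdry} in a small neighbourhood of the point $1/2$, and use absolute continuity and scaling. We obtain constants $c_2,C_2$ with the following property. For a free boundary field plus an independent standard Gaussian constant, and for all small $\eps$, with probability at least $c_2$ a yellow path in $B_1$ joins $\R$ to height $c_2$ and no cluster joins $B_1$ to $\partial B_{C_2}$. This event depends only on the data in $B_{C_2}$.

Place the points $x_i$ near $c/2$. There, $h$ has a square integrable density with respect to a free boundary field, so we may assume that it is one. Condition on the field outside the half-discs $B(x_i,t^{1/2})$. It is very likely that its harmonic extensions oscillate by at most $\log(1/t)$ in the half-discs of half that radius. The restrictions of $h$ to the sets $B(x_i,C_2t)$ are conditionally independent. Each is within $o(1)$ in total variation of a rescaled free field plus a Gaussian constant of variance at least $1$. We thus have $N$ independent trials at scale $t$, each of which succeeds with probability at least $c_2/2$ for small $\eps$. It is very likely that one succeeds at a point that is not spoiled. The blue path is found in the same way.

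(b) The same trials show that the following is very likely: each interval of length $t^{1/4}/4$ in $[-2,2]$ contains a point $x$ such that no cluster joins $B(x,t)$ to $\partial B(x,C_2t)$. A loop as in (b) then reaches height $t$ inside $B_{3/2}$. So its cluster crosses one of $O(t^{-2})$ fixed square annuli of size $t/10$ at height at least $t/2$. Tile each annulus by squares of side $t^3$, and apply Lemma~\ref{lem:sprinkle} to the crossing clusters of unmarked loops. Very likely, every cluster that crosses one of the annuli contains a marked loop, and so surrounds a square.
\end{proof}

The lemma has the following consequence. Consider any Markovian exploration by chunks, and a small $s>0$. Given $A$, take $t=s^{c'}$ with $c'$ small enough. Then, outside an event of probability $O(s^A)$,
\begin{equation}\label{eq:cap}
\begin{gathered}
\text{as long as the hull lies in $B_1$ and no loop of area at least $s^2$ is found,}\\
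\text{the hull has capacity at most $t^5$ and its loops have diameter at most $t^7$.}
\end{gathered}
\end{equation}
Indeed, apply (b) with $t^{28}$ in place of $t$. The squares in question all have area at least $s^2$, outside an event of probability $O(s^A)$. This follows from the Gaussian tails of circle averages and the negative moments of $\mu$ \cite{DS}, once $c'$ is small. So the loops of diameter at least $t^7$ have area at least $s^2$. By Beurling's estimate, a bubble of capacity at least $t^6$ corresponds to such a loop. Finally, the total capacity of the bubbles that precede the first one of capacity at least $t^6$ has an exponential tail at scale $t^6$.

\begin{proof}[Proof of Lemma~\ref{lem:trunk}]
Consider one chunk in a quantum half-plane. Let $y=\delta^{1-\iota}$, and rescale so that $y=1$ and $\rho(1)=1$. The driving function of a single CPI satisfies Brownian scaling and has moments of all orders. So \eqref{eq:cap} shows that the trunk of the chunk lies in $B_1$, outside an event of probability $O(\delta^2)$.

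For a dyadic interval $L\subset[-1,1]$, let $Q_L=L\times[|L|/2,|L|]$. Call $L$ \emph{active} if the whole trunk, which is independent of $h$, meets $L\times[0,|L|]$. Let $d=|L|+\operatorname{dist}(L,0)$. Then $L$ is active with probability $O((|L|/d)^c)$. For $0<q<\alpha$, the usual moment estimates \cite{RV} give
\[ \E[\mu(Q_L)^q]\le C\,d^{c}\,(|L|/d)^{q(2+\gamma^2/2)-\gamma^2q^2}. \]
The factor $d^c$ comes from the radial part, which is conditioned to satisfy $X_t\le0$ for $t\le0$. The last exponent is equal to $1$ when $q=2/\gamma^2=\alpha/2$. So for some $q>\alpha/2$ and $c_3>0$,
\[ \E\sum_{L\text{ active}}|L|^{-c_3}\mu(Q_L)^q<\infty . \]
Undoing the scaling multiplies areas by $y^2$. If $\iota$ and $c_4$ are small, Markov's inequality shows that outside an event of probability $o(\delta^\alpha)$, every active box has area at most $(\delta|L|)^{c_4}$. A step has $O(\delta^{-\alpha})$ chunks on average. So with probability tending to $1$, this holds for all its chunks, each in its own half-plane.

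Now map these boxes back to the original coordinates. Almost surely there is $C$ such that each disc of radius $r\le1$ in a given bounded part of $\HH$ has area at least $r^C/C$. In particular, in the coordinates given by the Loewner map, the half-disc $B_{\rho(y)}$ has radius at most $1$, since otherwise an active box above the root would have area bounded below. So the images of the boxes lie in a bounded region. By Koebe's theorem, each image contains a disc of radius comparable to its diameter. The image of an active box therefore has diameter $O((\delta|L|)^{c_4/C})$. Each point of the trunk is joined to a top box by a chain of active boxes whose sizes double. Summing the diameters along these chains proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contain}]
By scaling we may take $y=1$, and we put $s=\sigma$. Assume \eqref{eq:cap}, and Lemma~\ref{lem:trials}(a) with $c/4$ in place of $c$. As long as the hull lies in $B_1$ and the last loop has not been found, the hull has height less than $t^2$. So does the part of $\eta$ that it contains. As $\eta$ cannot cross the two paths of (a), all the roots $x_n$ lie in $B_{c/2}$. The trunks have diameter $o(1)$ by Lemma~\ref{lem:trunk}, and the loops have diameter at most $t^7$. So the hull stays in $B_c$ until the last loop is found.
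\end{proof}

\section{Proof of Lemma~\ref{lem:f}}\label{app:B}

Let $\phi$ be a continuous function on $[0,1]$ such that $\phi(\xi_t)$ is a submartingale for the CPI. Extend it by constants. Let $\phi_s$ be its convolution with a smooth even probability density $k_s$, obtained by rescaling a fixed one and supported in $[-s,s]$. We first show that, on each compact interval $J\subset(0,1)$,
\begin{equation}\label{eq:moll}
\CL\phi_s\ge-o(1)\qquad\text{as }s\to0 .
\end{equation}

Let $U$ be the hull at time $t$. Stop earlier if its diameter exceeds a small constant depending on $J$, after completing the current bubble. For $x$ near $J$, no mark is swallowed, $|\Phi_U'|\le2$, and $\E[\phi(\Phi_U(x))]\ge\phi(x)$. Therefore
\[ \E[\phi_s(\Phi_U(x))]-\phi_s(x)\ge-\E\Big|\int\big(\phi(\Phi_U(x)+r)-\phi(\Phi_U(x+r))\big)k_s(r)\,dr\Big| . \]
The integral compares two probability measures supported within $2s$ of $\Phi_U(x)$. Since $\Phi_U'=1+O(\diam(U)^2)$, their total variation distance is $O(\diam(U)^2\wedge1)$, and this has mean $O(t)$. So the right side is at least $-Ct$ times the modulus of continuity of $\phi$ at $4s$. Dividing by $t$ and letting $t\to0$ gives \eqref{eq:moll}.

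This applies to $F$, to $-F$, to $\phi^0=(\theta-F)_+$ and to $\phi^1=(F-1+\theta)_+$. For small $s$, put
\[ f=\frac{F_s+\phi^0_s-\phi^1_s-\theta}{1-2\theta}. \]
Then $|f-F|\le C\theta$. Also, $f=0$ near $\{F\le\theta/2\}$ and $f=1$ near $\{F\ge1-\theta/2\}$.

Let $J=\{\theta/4\le F\le1-\theta/4\}$, and divide time into phases. A \emph{middle phase} starts in $J$ and lasts until $\xi$ leaves $J$. An \emph{edge phase} starts where $F<\theta/4$ and lasts until $F\ge\theta/2$, or symmetrically at the other end. As $F(\xi_t)$ is a martingale, each edge phase is the last phase with probability at least $1/2$. So the mean number of phases is bounded by an absolute constant, and it suffices to bound the contribution of one phase by $C\theta$.

In an edge phase near $0$, we have $f=0$ and hence $\CL f\ge0$. The mean of $\int|\CL f|\,d\Lambda$ is then the mean of the final value of $f$. This is at most $C\theta$, since $F(\xi_t)$ is a martingale started below $\theta/4$. The other end is symmetric.

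A middle phase has a mean $\Lambda$-duration that is bounded independently of $s$, since any sufficiently large bubble of a suitable shape ends it. By \eqref{eq:moll}, on $J$ we have $|\CL F_s|=o(1)$ and $|\CL\phi^i_s|\le\CL\phi^i_s+o(1)$. As $0\le\phi^i_s\le\theta$, Dynkin's formula bounds the mean of $\int|\CL f|\,d\Lambda$ by $C\theta+o(1)$. It remains to take $s$ small. \qed

\begin{thebibliography}{99}

\bibitem{Ang} O.~Angel. Growth and percolation on the uniform infinite planar triangulation. \emph{Geom. Funct. Anal.}, 13:935--974, 2003.

\bibitem{CN06} F.~Camia and C.~M.~Newman. Two-dimensional critical percolation: the full scaling limit. \emph{Comm. Math. Phys.}, 268:1--38, 2006.

\bibitem{CN07} F.~Camia and C.~M.~Newman. Critical percolation exploration path and $\SLE_6$: a proof of convergence. \emph{Probab. Theory Related Fields}, 139:473--519, 2007.

\bibitem{CR} N.~Curien and L.~Richier. Duality of random planar maps via percolation. \emph{Ann. Inst. Fourier}, 70:2425--2471, 2020.

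\bibitem{DMS} B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque}, 427, 2021.

\bibitem{DS} B.~Duplantier and S.~Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.}, 185:333--393, 2011.

\bibitem{HW} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem{KS} A.~Kemppainen and S.~Smirnov. Random curves, scaling limits and Loewner evolutions. \emph{Ann. Probab.}, 45:698--779, 2017.

\bibitem{KV} C.~Kipnis and S.~R.~S.~Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.}, 104:1--19, 1986.

\bibitem{KST} L.~K\"ohler-Schindler and V.~Tassion. Crossing probabilities for planar percolation. \emph{Duke Math. J.}, 172:809--838, 2023.

\bibitem{Mil} J.~Miller. Tightness of approximations to the chemical distance metric for simple conformal loop ensembles. arXiv:2112.08335, 2021.

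\bibitem{MSW17} J.~Miller, S.~Sheffield and W.~Werner. CLE percolations. \emph{Forum Math. Pi}, 5:e4, 2017.

\bibitem{MSW22} J.~Miller, S.~Sheffield and W.~Werner. Simple conformal loop ensembles on Liouville quantum gravity. \emph{Ann. Probab.}, 50:905--949, 2022. arXiv:2002.05698.

\bibitem{MW} J.~Miller and H.~Wu. Intersections of SLE paths: the double and cut point dimension of SLE. \emph{Probab. Theory Related Fields}, 167:45--105, 2017.

\bibitem{OA1} OpenAI. Cardy's formula for critical Poisson--Voronoi percolation. Preprint, github.com/openai/math, 2026.

\bibitem{OA2} OpenAI. Conformal limits of critical square-lattice random-cluster interfaces. Preprint, github.com/openai/math, 2026.

\bibitem{RV} R.~Rhodes and V.~Vargas. Gaussian multiplicative chaos and applications: a review. \emph{Probab. Surv.}, 11:315--392, 2014.

\bibitem{She09} S.~Sheffield. Exploration trees and conformal loop ensembles. \emph{Duke Math. J.}, 147:79--129, 2009.

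\bibitem{She16} S.~Sheffield. Conformal weldings of random surfaces: SLE and the quantum gravity zipper. \emph{Ann. Probab.}, 44:3474--3545, 2016.

\bibitem{SW} S.~Sheffield and W.~Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. \emph{Ann. of Math.}, 176:1827--1917, 2012.

\bibitem{Smi} S.~Smirnov. Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 333:239--244, 2001.

\bibitem{WW} W.~Werner and H.~Wu. On conformally invariant CLE explorations. \emph{Comm. Math. Phys.}, 320:637--661, 2013.

\end{thebibliography}
\end{document}
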